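\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}_2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\KH}{\mathcal{K}(H)}

\begin{document}

\title{A note on two theorems of Bice and Koszmider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bice and Koszmider proved in ZFC that a non-separable Akemann-Doner algebra can have only separable commutative $C^*$-subalgebras, and that the Calkin algebra contains $\aleph_1$ orthogonal projections no uncountable set of which has a commuting lift. We give short proofs of both theorems. For the first, continuity of matrix multiplication replaces the geometry of projections. For the second, a formula on the binary tree replaces the transfinite recursion and produces $2^{\aleph_0}$ projections. The same formula gives a $C^*$-subalgebra of $\ell_\infty(\M)$ of density $2^{\aleph_0}$ whose commutative subalgebras are all separable.
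\end{abstract}

\maketitle

\section*{Background}

A family of infinite subsets of a countable set is called almost disjoint when any two of its members share only finitely many points. Two classical uncountable examples appear in this note. One consists of the branches of the binary tree. The other was built by Luzin \cite{luzin} by a recursion of length $\omega_1$, so that no two of its uncountable subfamilies can be separated.

Akemann and Doner \cite{akemann-doner} placed a projection from the algebra $\M$ of complex $2\times2$ matrices on each member of an almost disjoint family. Under the continuum hypothesis (CH) this gave a non-separable $C^*$-subalgebra of $\ell_\infty(\M)$ without non-separable commutative $C^*$-subalgebras. Popa \cite{popa} found a ZFC example of a quite different kind. Bice and Koszmider then showed that the original construction also works in ZFC when it is applied to a Luzin family (\cite{bice-koszmider} Theorem 5).

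Our Theorem \ref{AD} contains their result. We keep the beginning of their proof, an expansion modulo $c_0(\M)$, and its end, which plays two condensation points against the Luzin property. In between, they diagonalize a commutative subalgebra in each coordinate, normalize the resulting projections by means of a norm identity, and identify these projections in the quotient by a lemma on commuting projections. All of that can be omitted. It suffices to know that matrices close to two non-commuting matrices do not commute.

The second theorem concerns the Calkin algebra $\BH/\KH$ of a separable Hilbert space $H$. Under CH, Anderson's work \cite{anderson} yields uncountably many commuting projections there such that no uncountable set of them lifts to commuting projections. In ZFC, Farah and Wofsey (\cite{farah-wofsey} Theorem 5.35) excluded simultaneously diagonal lifts, and Farah (\cite{farah-icm} Proposition 7.3) noted a version for lifts from $\M(\ell_\infty/c_0)$ to $\M(\ell_\infty)$. Bice and Koszmider excluded all lifts to commuting projections in $\BH$ (\cite{bice-koszmider} Theorem 7). Their projections come from a recursion of length $\omega_1$. Each step diagonalizes the earlier projections modulo $\KH$ and secures commutator estimates against a dense sequence of compact operators. Later treatments are Vaccaro's extension to other corona algebras \cite{vaccaro} and Section 14.3 of \cite{farah-book}. To our recollection both again use a Luzin-type recursion, although we have not rechecked their proofs. For related ZFC constructions of masas without commutative lifts, see \cite{koszmider}.

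In Theorem \ref{FW} we obtain this result with no recursion, no diagonalization and no dense sequence of compact operators. Along a branch of the binary tree we put one fixed projection where the branch turns left and another where it turns right. A commuting family of lifts then predicts all but finitely many turns of each branch it lifts, which is possible for only countably many branches. The same projections give a variant of the Akemann-Doner algebra that needs no Luzin family (Theorem \ref{tree-algebra}).

The combinatorics we use is known. Dividing each branch into its left and right turns gives the standard perfect Luzin gap from the theory of analytic gaps (see Todorcevic \cite{todorcevic}). The idea of putting two incompatible $2\times2$ matrices on the two sides of a gap appears in the work of Choi, Farah and Ozawa \cite{choi-farah-ozawa}. Our contribution is the application of this particular gap to the two problems above, together with the way we obtain separating sets from a commuting family. The proofs use only textbook facts.

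\section{Luzin Families and Branches}

Each proof below turns a commuting family into two disjoint sets $X_0$ and $X_1$. We first record, with proofs, the two well-known restrictions on such sets that we need. As usual, $D\subseteq^*X$ means that $D\setminus X$ is finite.

\begin{definition}\label{def-luzin}
An almost disjoint family $\LL=\{D_\alpha:\alpha<\omega_1\}$ on $\N$ is Luzin if, given $\alpha<\omega_1$ and $k\in\N$, only finitely many $\beta<\alpha$ satisfy $D_\alpha\cap D_\beta\subseteq\{0,\dots,k\}$.
\end{definition}

Such families exist in ZFC \cite{luzin}. They play no part in Theorems \ref{tree-algebra} and \ref{FW}.

\begin{proposition}\label{luzin}
If $\LL$ is Luzin and $X_0,X_1\subseteq\N$ are disjoint, then $\{D\in\LL:D\subseteq^*X_i\}$ is countable for some $i\in\{0,1\}$.
\end{proposition}

\begin{proof}
Otherwise both sets $S_i=\{\alpha:D_\alpha\setminus\{0,\dots,k\}\subseteq X_i\}$ are uncountable for some $k$. Choose $\alpha\in S_1$ above infinitely many $\beta\in S_0$. All these $\beta$ satisfy $D_\alpha\cap D_\beta\subseteq\{0,\dots,k\}$, contrary to Definition \ref{def-luzin}.
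\end{proof}

Let $T$ be the countable set of finite binary sequences. For $x\in2^\N$ write $x|n=(x(0),\dots,x(n-1))\in T$. The branches $\{x|n:n\in\N\}$, for $x\in2^\N$, form an almost disjoint family on $T$.

\begin{proposition}\label{branches}
If $X_0,X_1\subseteq T$ are disjoint, then only countably many $x\in2^\N$ satisfy
\begin{equation}\label{turns}
x|n\in X_{x(n)}\quad\text{for all sufficiently large }n.
\end{equation}
\end{proposition}

\begin{proof}
If $x|n\in X_{x(n)}$ for all $n\geq k$, then $x$ is determined by $x|k\in T$. Indeed, each further digit $x(n)$ is the unique $i$ with $x|n\in X_i$.
\end{proof}

\section{The Akemann-Doner Construction}

For a countably infinite set $N$, let $\ell_\infty(N,\M)$ be the $C^*$-algebra of bounded functions from $N$ to $\M$, and $c_0(N,\M)$ its separable ideal of functions vanishing at infinity. We write $1_D$ for the characteristic function of $D\subseteq N$. The following lemma is the opening step of the argument in \cite{bice-koszmider}.

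\begin{lemma}\label{limits}
Let $(Q_j)_{j\in J}$ be uncountably many projections in $\ell_\infty(N,\M)$ whose supports $D_j=\{n:Q_j(n)\neq0\}$ are infinite and have pairwise finite intersections. Then the $C^*$-algebra $B$ generated by them and $c_0(N,\M)$ is non-separable. If $A\subseteq B$ is a non-separable linear subspace, then for uncountably many $j$ there is $a_j\in A$ with
\[\lim_{n\in D_j}\|a_j(n)-Q_j(n)\|=0.\]
\end{lemma}

\begin{proof}
Let $\rho$ be the quotient map modulo $c_0(N,\M)$. The $\rho(Q_j)$ are non-zero orthogonal projections generating $\rho[B]$. So $\rho[B]\cong c_0(J)$ is non-separable, and each $a\in B$ has a norm convergent expansion $\rho(a)=\sum_j\lambda_j(a)\rho(Q_j)$. As $\ker\rho$ is separable, $\rho[A]$ is non-separable, so uncountably many of the linear functionals $\lambda_j$ are non-zero on $A$. For each of them take $a_j\in A$ with $\lambda_j(a_j)=1$. Multiplying its expansion by $\rho(1_{D_j})$ gives $\rho(1_{D_j}a_j)=\rho(Q_j)$, as required.
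\end{proof}

Commutativity is used only in the following observation. Let $A\subseteq\ell_\infty(N,\M)$ be commutative, and suppose that $r_0,r_1\in\M$ do not commute. By continuity there are open sets $U_i\ni r_i$ such that no element of $U_0$ commutes with any element of $U_1$. Hence the two sets
\begin{equation}\label{sets}
X_i=\{n\in N:a(n)\in U_i\text{ for some }a\in A\}\qquad(i=0,1)
\end{equation}
are disjoint.

\begin{theorem}\label{AD}
Let $\LL$ be a Luzin family and let $(p_D)_{D\in\LL}$ be pairwise non-commuting projections in $\M$. Then the $C^*$-algebra $L$ generated by $(p_D1_D)_{D\in\LL}$ and $c_0(\N,\M)$ is non-separable, and all its commutative subalgebras are separable.
\end{theorem}

In \cite{bice-koszmider} the $p_D$ are distinct rank one projections at distance less than $\frac14$ from a fixed one. They satisfy our hypothesis, since distinct commuting rank one projections are orthogonal and so lie at distance $1$.

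\begin{proof}
By Lemma \ref{limits}, $L$ is non-separable. Suppose that $A\subseteq L$ is a non-separable commutative subalgebra. The lemma gives an uncountable $\LL'\subseteq\LL$ and, for $D\in\LL'$, elements $a_D\in A$ with $\lim_{n\in D}a_D(n)=p_D$. As $\M$ is second countable, all but countably many points of the uncountable set $\{p_D:D\in\LL'\}$ are condensation points of it. Take two of them, $r_0$ and $r_1$. They do not commute, so we may form $U_i$ and $X_i$ as in \eqref{sets}. For each $i$, uncountably many $D\in\LL'$ have $p_D\in U_i$, and for these $a_D$ witnesses $D\subseteq^*X_i$. This is impossible by Proposition \ref{luzin}.
\end{proof}

If each generator may take two values on its support, then neither Luzin families nor condensation points are needed.

\begin{definition}\label{def-Q}
Put
\[p_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad p_1=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\text{so that}\quad\|p_0p_1-p_1p_0\|=\tfrac12.\]
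For $x\in2^\N$ let $Q_x\in\ell_\infty(T,\M)$ be the projection which is zero off the branch of $x$ and satisfies
\[Q_x(x|n)=p_{x(n)}\qquad(n\in\N).\]
\end{definition}

\begin{theorem}\label{tree-algebra}
For any uncountable $Z\subseteq2^\N$, the $C^*$-algebra $L_Z$ generated by $(Q_x)_{x\in Z}$ and $c_0(T,\M)$ is non-separable, and all its commutative subalgebras are separable.
\end{theorem}

\begin{proof}
By Lemma \ref{limits}, $L_Z$ is non-separable. Suppose that $A\subseteq L_Z$ is a non-separable commutative subalgebra, and form the sets \eqref{sets} with $r_i=p_i$. By the lemma, for uncountably many $x$ there is $a_x\in A$ with $\|a_x(x|n)-p_{x(n)}\|\to0$. All these $x$ satisfy \eqref{turns}, contrary to Proposition \ref{branches}.
\end{proof}

When $|Z|=\aleph_1$, the algebra $L_Z$ is, like $L$, a $2$-subhomogeneous algebra with ideal $c_0(\M)$ and quotient $c_0(\omega_1)$. When $Z=2^\N$ it has density $2^{\aleph_0}$. By contrast, for Akemann-Doner algebras proper, whose generators are constant on their supports, Guzm\'an, Hru\v{s}\'ak and Koszmider \cite{ghk} showed that the existence of an example of density $2^{\aleph_0}$ is independent of ZFC.

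\section{The Farah-Wofsey Construction}

This section uses only Proposition \ref{branches} and Definition \ref{def-Q}. Let $\ell_\infty(T,\M)$ act coordinatewise on the separable Hilbert space $H=\bigoplus_{t\in T}\C^2$, and let $\pi:\BH\to\BH/\KH$ be the quotient map.

\begin{theorem}\label{FW}
The $2^{\aleph_0}$ projections $\pi(Q_x)$, for $x\in2^\N$, are non-zero and pairwise orthogonal. If $A\subseteq\BH$ is any set of pairwise commuting operators, then $\pi[A]$ contains only countably many of them. In particular, any $\aleph_1$ of them form an orthogonal family no uncountable part of which lifts to commuting projections in $\BH$.
\end{theorem}

\begin{proof}
The branches are infinite and almost disjoint, so $Q_x$ has infinite rank and $Q_xQ_y$ has finite rank for $x\neq y$. This proves the first assertion.

Let $V_t:\C^2\to H$ be the inclusion of the summand indexed by $t$. For $i=0,1$, let $X_i$ be the set of $t\in T$ for which some $a\in A$ satisfies
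\[\|aV_t-V_tp_i\|<\tfrac1{10}\qquad\text{and}\qquad\|V_t^*a-p_iV_t^*\|<\tfrac1{10}.\]
These sets are disjoint. For if $a$ witnesses $t\in X_0$ and $b$ witnesses $t\in X_1$, then
\[\|V_t^*abV_t-p_0p_1\|=\|(V_t^*a)(bV_t)-(p_0V_t^*)(V_tp_1)\|\leq\tfrac1{10}+\tfrac1{10}+\tfrac1{100}<\tfrac14,\]
and likewise $\|V_t^*baV_t-p_1p_0\|<\frac14$. Since $ab=ba$, this contradicts $\|p_0p_1-p_1p_0\|=\frac12$.

Now suppose that $\pi(Q_x)\in\pi[A]$, say $a=Q_x+K\in A$ with $K$ compact. For $t=x|n$ we have
\[aV_t-V_tp_{x(n)}=KV_t\qquad\text{and}\qquad V_t^*a-p_{x(n)}V_t^*=(K^*V_t)^*.\]
Both tend to $0$ in norm as $n\to\infty$, because the compact operators $K$ and $K^*$ send orthonormal sequences to norm null sequences. So $x$ satisfies \eqref{turns}, and by Proposition \ref{branches} there are only countably many such $x$.
\end{proof}

\end{document}
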